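\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}

\begin{document}
\baselineskip=14pt
\title{An elementary proof of the existence and uniqueness of traveling waves in unidirectional lattice differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hoffman and Kennedy on the existence, uniqueness and speeds of fronts in monostable lattice differential equations with unidirectional coupling. One contraction on a half-line produces the only candidate for an initially decreasing front and shows that it depends continuously on the speed. No invariant manifolds, eigenfunction expansions or Fredholm theory are needed, and the assumption that the nonlinearity is everywhere $C^1$ is removed. Two borderline assertions in the original statement are false as printed. We give counterexamples to both, prove corrected forms, and prove everything else under the original hypotheses.
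\end{abstract}

\section{Introduction}

Fix points $q_1,\ldots,q_N$ of the lattice $\Z^D$ and a unit vector $\xi\in\R^D$ such that $\kappa_i:=\xi\cdot q_i\ge0$ for every $i$. We consider the unidirectionally coupled system
\[
u_p'(t)=g\big(u_p(t),u_{p-q_1}(t),\ldots,u_{p-q_N}(t)\big),\qquad p\in\Z^D .
\]
A traveling wave $u_p(t)=\phi(\xi\cdot p-ct)$ of speed $c>0$ solves this system exactly when
\begin{equation}\label{eq:wpe}
c\phi'(x)=-g(\Phi(x)),\qquad \Phi(x):=\big(\phi(x),\phi(x-\kappa_1),\ldots,\phi(x-\kappa_N)\big).
\end{equation}
Arguments with $\kappa_i=0$ can be merged with the first one, so we take all $\kappa_i>0$, and we put $r=\max_i\kappa_i$. The vectors $V,W,Y$ are formed from functions $v,w,y$ as $\Phi$ is formed from $\phi$.

A \emph{front} is a solution of \eqref{eq:wpe} on $\R$ with $\phi(-\infty)=1$ and $\phi(\infty)=0$. A solution is \emph{initially decreasing} if it is strictly decreasing on some half-line $(-\infty,x_0]$. We give $\R^{N+1}$ the maximum norm, and write $s=(s_0,\ldots,s_N)$, ${\bf a}=(a,\ldots,a)$, and
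\[
K=\{s : 0<s_0<s_i<1 \mbox{ for } i=1,\ldots,N\}.
\]
The hypotheses are those of Hoffman and Kennedy \cite{HK}.

\begin{hyp}
The function $g:\R^{N+1}\to\R$ is locally Lipschitz, and is $C^1$ near ${\bf 0}$ and near ${\bf 1}$. Condition (G1) consists of the first three items below.
\begin{itemize}
\item ({\bf G1.1}) For $a\in[0,1]$, $g({\bf a})=0$ if and only if $a\in\{0,1\}$.
\item ({\bf G1.2}) At both ${\bf 0}$ and ${\bf 1}$ we have $\del_0g<0$ and $\del_ig\ge0$ for $i\ge1$. Moreover $\sum_{i=0}^N\del_ig({\bf 1})<0<\sum_{i=0}^N\del_ig({\bf 0})$.
\item ({\bf G1.3}) We have $0<g(s)<\beta\cdot s$ on $K$, for some $\beta$ with $\beta_0<0$, $\beta_i>0$ for $i\ge1$, and $\sum_{i=0}^N\beta_i>0$.
\item ({\bf G2}) We have $g(s)<0$ whenever $1<s_i\le s_0$ for all $i$.
\end{itemize}
\end{hyp}

We assume (G1) throughout and write $\alpha=\nabla g({\bf 0})$. The characteristic function of \eqref{eq:wpe} at $0$ is
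\[
D(\lambda;c)=c\lambda+\alpha_0+\sum_{i=1}^N\alpha_ie^{-\kappa_i\lambda}.
\]
Let $b$ be the infimum of those $\bar c>0$ such that, for every $c>\bar c$, all zeros of $D(\cdot\,;c)$ have negative real part. For $\gamma=\alpha$ or $\gamma=\beta$ put
\begin{equation}\label{eq:cdef}
c(\gamma)=\inf_{\lambda>0}\frac{\gamma_0+\sum_{i=1}^N\gamma_ie^{\kappa_i\lambda}}{\lambda}.
\end{equation}
Let $\U$ be the set of speeds $c\ge b$ that have an initially decreasing front, and $\M\subset\U$ the set of those that have a strictly decreasing front. The maximal rays in these sets begin at
\[
c_m=\inf\{c:(c,\infty)\subset\M\},\qquad c_f=\inf\{c:(c,\infty)\subset\U\}.
\]

\begin{theorem}\label{thm:main}
Under (G1) the following hold.
\begin{enumerate}
\item $0<b<c(\alpha)\le c(\beta)$.
\item For $c\in\U$, the initially decreasing front is unique up to translation. Under (G2) there is no other front of that speed.
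\item $[c(\beta),\infty)\subset\M\subset[c(\alpha),\infty)$, so that $c(\alpha)\le c_m\le c(\beta)$. The closure of $\M$ lies in $\U$, and the front at each of its points is nonincreasing. This front is strictly decreasing unless it vanishes on a half-line. Either of the following conditions excludes such vanishing, and so implies that $\M$ is closed with maximal ray $[c_m,\infty)$:
\begin{itemize}
\item[(a)] $\alpha_i>0$ for some $i\ge1$ with $\kappa_i=r$;
\item[(b)] $g(0,s_1,\ldots,s_N)>0$ for all $s_1,\ldots,s_N\in(0,1)$.
\end{itemize}
\item $\U\setminus\{b\}$ is open, and $c_f<c_m$.
\end{enumerate}
\end{theorem}

This is Theorem 1.4 of \cite{HK} with one improvement and two corrections. (Our references to \cite{HK} are to the arXiv version.) The improvement is in part 4, which is proved there for $g\in C^1(\R^{N+1})$. Remark 1.5 of \cite{HK} suggests that this assumption can be weakened, and we drop it.

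The corrections are as follows. The statement in \cite{HK} asserts that $\M$ is closed and contains $c_m$ without any condition such as (a) or (b). It also asserts that $\U$ is open relative to $[b,\infty)$, which includes a claim at the endpoint $b$. The arguments in \cite{HK} do not reach these two assertions: Proposition 3.4 there shows only that a limit of decreasing fronts is weakly monotone, and Section 4 there assumes $c>b$. In fact neither assertion can be proved.

\begin{proposition}\label{prop:false}
Let $N=2$ and $(\kappa_1,\kappa_2)=(1,2)$. Among the functions $g\in C^1(\R^3)$ that satisfy (G1) and (G2), there is one for which $c_m\notin\M$, and one for which $b$ is an isolated point of $\U$.
\end{proposition}

\begin{remark}
By (G1.2), condition (a) always holds when $N=1$. Condition (b) always holds when $g$ is nondecreasing in $s_1,\ldots,s_N$ on the unit cube, since $g(0,t,\ldots,t)>0$ for small $t>0$.
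\end{remark}

Sections \ref{sec:local}--\ref{sec:open} prove Theorem \ref{thm:main}. Section \ref{sec:ex} proves Proposition \ref{prop:false} and plays no part in the proof of the theorem. We use two textbook facts about delay equations \cite[Chapters 2 and 7]{HVL}. Write $\|y\|_x=\max_{[x-r,x]}|y|$.
\begin{itemize}
\item[(F1)] Continuous data on $[-r,0]$ determine a unique maximal forward solution of \eqref{eq:wpe}, which is global if it is bounded. On compact subintervals of its domain, it depends continuously on the data and on $c>0$.
\item[(F2)] If all zeros of $D(\cdot\,;c)$ have negative real part, there are $C,\omega>0$ such that every solution of $cy'=-\alpha\cdot Y$ satisfies $\|y\|_x\le Ce^{-\omega x}\|y\|_0$ for $x\ge0$.
\end{itemize}

\subsection{Related work}

For monotone couplings, decreasing fronts were constructed by iteration by Weinberger \cite{W} and by Hsu and Lin \cite{HL}. Peletier and Rodr\'iguez \cite{PR} found monotone, oscillating and eventually periodic profiles for a piecewise linear equation.

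The proof in \cite{HK} locates the characteristic roots at both equilibria and obtains the candidate profile from the unstable manifold theorem. It derives $c_m\ge c(\alpha)$ from a rescaling limit and an eigenfunction expansion. For the openness of $\U$ it combines Mallet-Paret's Fredholm index theorem \cite{MP}, a computation of the kernel, the Implicit Function Theorem in $W^{1,\infty}$, and center manifolds at both equilibria.

We keep the plan of following the solution that leaves $1$ downward. The simplification comes from reading (G1.2) as saying that, near ${\bf 1}$, the undelayed term dominates all the delayed terms together. The classical Lyapunov--Perron integral equation can then be built on a scalar exponential, with no spectral decomposition, and it is a contraction in the supremum norm. This gives existence, uniqueness, initial monotonicity and continuity in $c$ together. Openness then amounts to the fact that entering a neighborhood of a stable equilibrium is an open condition.

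Several steps are borrowed, and all are proved in full below. The use of (G2), the barrier in Proposition \ref{prop:upper}, and Lemma \ref{lem:basin} follow Lemma 1.2, Proposition 3.2 and Proposition 2.7 of \cite{HK}, respectively. The last of these is applied there only to a second theorem, on the boundary of $\U$, which we do not treat. The logarithmic derivative and the integration over half a delay in Proposition \ref{prop:lower} are standard devices of oscillation theory; see \cite{GL,LSS}.

\section{Linearization at $0$ and the solutions leaving $1$}\label{sec:local}

In this section we prove the first two inequalities of part 1 of Theorem \ref{thm:main}, construct the candidate profile, and prove part 2.

\begin{lemma}\label{lem:speeds}
The infima $c(\alpha)$ and $c(\beta)$ are positive and attained, and $0<b<c(\alpha)$.
\end{lemma}

\begin{proof}
The quotient in \eqref{eq:cdef} tends to $\infty$ as $\lambda\to0$ and as $\lambda\to\infty$, so it has a minimum. Since $e^t\ge1+t$ and $\sum_{i=0}^N\gamma_i>0$, this minimum exceeds $\sum_{i=1}^N\gamma_i\kappa_i>0$.

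Put $S=\sum_{i=0}^N\alpha_i>0$ and $d=\sum_{i=1}^N\alpha_i\kappa_i$. If $\operatorname{Re}\lambda\ge0$ then $|e^{-\kappa_i\lambda}-1|\le\kappa_i|\lambda|$, so for $c\ge d$ we get
\[
|D(\lambda;c)|\ge|c\lambda+S|-d|\lambda|>0 .
\]
Hence $b\le d<c(\alpha)$. Since $\alpha_0<0$, there is a $\lambda_1>0$ with $D(\lambda_1;0)<0$. For small $c>0$ we then have $D(\lambda_1;c)<0<D(0;c)$, so $D(\cdot\,;c)$ has a positive zero. Hence $b>0$.
\end{proof}

\begin{lemma}\label{lem:contraction}
There is a $\rho\in(0,1)$ such that, for all $c>0$ and $|\eta|\le\rho$, equation \eqref{eq:wpe} has exactly one solution on $(-\infty,0]$ with
\[
|\phi-1|\le\rho,\qquad\phi(-\infty)=1,\qquad\phi(0)=1+\eta .
\]
This solution depends continuously on $c$ in the supremum norm.
\end{lemma}

\begin{proof}
Put $a=-\del_0g({\bf 1})>0$ and $f(s)=s_0+g({\bf 1}+s)/a$. Then $f({\bf 0})=0$, and (G1.2) gives
\[
\sum_{i=0}^N|\del_if({\bf 0})|=\frac1a\sum_{i=1}^N\del_ig({\bf 1})<1 .
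\]
Choose $\rho\in(0,1)$ so that $f$ has a Lipschitz constant $q<1$ on $\{|s|\le\rho\}$. With $v=\phi-1$ and $k=a/c$, equation \eqref{eq:wpe} reads $v'=k(v-f(V))$. By variation of constants, this equation on $(-\infty,0]$ together with $v(0)=\eta$ is equivalent to
\begin{equation}\label{eq:fp}
v(x)=\int_0^\infty ke^{-kt}H_v(x+t)\,dt,\qquad
H_v(y):=\begin{cases}f(V(y)),&y\le0,\\ \eta,&y>0.\end{cases}
\end{equation}
Consider the complete metric space of continuous $v$ on $(-\infty,0]$ with $|v|\le\rho$ and $v(-\infty)=0$. For such $v$ we have $|H_v|\le\rho$ and $H_v(-\infty)=0$, and the kernel $ke^{-kt}$ has integral $1$. So the right side of \eqref{eq:fp} maps this space into itself, by dominated convergence, and is a contraction with constant $q$. The fixed points $v_k,v_l$ for two values of $k$ satisfy
\[
(1-q)\sup|v_k-v_l|\le\rho\int_0^\infty|ke^{-kt}-le^{-lt}|\,dt,
\]
which tends to $0$ as $l\to k$.
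\end{proof}

Let $\phi^c$ denote the solution with $\eta=-\rho$, continued forward as far as possible. By Lemma \ref{lem:contraction} and (F1), \emph{$\phi^c$ depends continuously on $c$, uniformly on compact subsets of its domain.} The next proposition contains part 2 of the theorem.

\begin{proposition}\label{prop:unique}
The initially decreasing maximal solutions of \eqref{eq:wpe} with $\phi(-\infty)=1$ are exactly the translates of $\phi^c$. Under (G2), every front is initially decreasing.
\end{proposition}

\begin{proof}
Let $\phi$ be a nonconstant solution with $\phi(-\infty)=1$, and let $|\phi-1|\le\rho$ on $(-\infty,x_0]$. Suppose that $\phi(x_1)=\phi(x_2)$ with $x_1<x_2\le x_0$. By Lemma \ref{lem:contraction}, $\phi(x_1+\cdot)=\phi(x_2+\cdot)$ on $(-\infty,0]$. Then $\phi$ is periodic on $(-\infty,x_2]$, hence equal to its limit $1$ there, hence constant by (F1). This contradiction shows that $\phi$ is injective, and so strictly monotone, on $(-\infty,x_0]$.

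In particular $\phi^c$ is strictly decreasing on $(-\infty,0]$. If $\phi$ is also initially decreasing, then $\phi(x_0)\in[1-\rho,1)$, so $\phi(x_0)=\phi^c(x_1)$ for some $x_1\le0$. Lemma \ref{lem:contraction} and (F1) give $\phi(x_0+\cdot)=\phi^c(x_1+\cdot)$.

Finally, (G2) gives $\phi'(x)>0$ whenever $\phi$ is strictly increasing on $(-\infty,x]$. So if $\phi$ increases initially, $\phi'$ can have no first zero, and $\phi$ is not a front.
\end{proof}

\section{Monotone fronts and the bounds on $c_m$}\label{sec:mon}

Here we complete part 1 and prove part 3. We first reduce the existence of a strictly decreasing front to the positivity of $\phi^c$.

\begin{lemma}\label{lem:decrease}
If $\phi^c>0$ on $(-\infty,x_0]$, then $\Phi^c\in K$ and $(\phi^c)'<0$ there. If $\phi^c$ is nonnegative and nonincreasing on its whole domain, it is a front. Consequently, a strictly decreasing front of speed $c$ exists if and only if $\phi^c$ is positive on its whole domain.
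\end{lemma}

\begin{proof}
Write $\phi=\phi^c$. Whenever $\phi$ is positive and strictly decreasing on $(-\infty,x]$, we have $\Phi(x)\in K$, and so $\phi'(x)<0$ by (G1.3). This applies to all $x\le0$, and it shows that $\phi'$ has no first zero while $\phi$ stays positive.

If $\phi$ is nonnegative and nonincreasing, it is global and has a limit $a\in[0,1)$. Then $c\phi'\to-g({\bf a})$, which forces $g({\bf a})=0$, and $a=0$ by (G1.1). The last assertion now follows from Proposition \ref{prop:unique}.
\end{proof}

\begin{proposition}\label{prop:upper}
If $c\ge c(\beta)$, then $\phi^c$ is positive.
\end{proposition}

\begin{proof}
Write $\phi=\phi^c$, and choose $\lambda>0$ with $\beta_0+\sum_{i=1}^N\beta_ie^{\kappa_i\lambda}\le c\lambda$. The function $\phi'+\lambda\phi$ tends to $\lambda$ at $-\infty$. Suppose that it has a first zero $x_0$. Then $e^{\lambda x}\phi(x)$ is increasing and positive on $(-\infty,x_0]$. Hence $\Phi(x_0)\in K$ and $\phi(x_0-\kappa_i)\le e^{\kappa_i\lambda}\phi(x_0)$, and (G1.3) gives
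\[
c\lambda\phi(x_0)=g(\Phi(x_0))<\beta\cdot\Phi(x_0)\le c\lambda\phi(x_0).
\]
This is impossible. So $e^{\lambda x}\phi(x)$ increases throughout, and $\phi>0$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\phi^c$ is positive, then $c\ge c(\alpha)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:decrease}, $\phi=\phi^c$ decreases to $0$ and $\Phi(x)\in K$ for all $x$. The set $I=\{i\ge1:\alpha_i>0\}$ is nonempty by (G1.2). Fix $0<\eps<\min_{i\in I}\alpha_i$.

Given $s\in K$, let $\tilde s$ be obtained by replacing $s_0$ and the $s_i$ with $i\in I$ by zero. Then $\tilde s\in\overline K$, so $g(\tilde s)\ge0$ and $g(s)\ge g(s)-g(\tilde s)$. Applying the Mean Value Theorem to this difference with $s=\Phi(x)$, we get, for large $x$,
\begin{equation}\label{eq:ineq}
-c\phi'(x)\ge(\alpha_0-\eps)\phi(x)+\sum_{i\in I}(\alpha_i-\eps)\phi(x-\kappa_i).
\end{equation}
Let $\mu=\liminf_{x\to\infty}(-\phi'/\phi)\in[0,\infty]$. Integrating $-\phi'/\phi$ gives
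\begin{equation}\label{eq:ratio}
\liminf_{x\to\infty}\frac{\phi(x-h)}{\phi(x)}\ge e^{\mu h}\qquad\mbox{for every }h>0.
\end{equation}

Suppose that $\mu=\infty$. Pick $j\in I$ and put $h=\kappa_j/2$. By \eqref{eq:ineq} and \eqref{eq:ratio}, there is an $a>0$ with $-\phi'(y)\ge a\phi(y-2h)$ for large $y$. Integration over $[x,x+h]$ gives $\phi(x)\ge ah\,\phi(x-h)$ for large $x$, contrary to \eqref{eq:ratio}.

So $\mu$ is finite. Divide \eqref{eq:ineq} by $\phi(x)$, take lower limits, and let $\eps\to0$. The result is
\[
c\mu\ge\alpha_0+\sum_{i=1}^N\alpha_ie^{\kappa_i\mu}.
\]
The right side is positive by (G1.2). Hence $\mu>0$ and $c\ge c(\alpha)$.
\end{proof}

Applying both propositions at $c=c(\beta)$ gives $c(\alpha)\le c(\beta)$, which completes part 1. With Lemma \ref{lem:decrease} they also give $[c(\beta),\infty)\subset\M\subset[c(\alpha),\infty)$. The following proposition completes part 3.

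\begin{proposition}\label{prop:closed}
If $c\in\overline\M$, then $\phi^c$ is a nonincreasing front. It is strictly decreasing unless it vanishes on a half-line, which cannot happen under (a) or (b).
\end{proposition}

\begin{proof}
By continuity in $c$, $\phi=\phi^c$ is nonnegative and nonincreasing. By Lemma \ref{lem:decrease} it is a front, and it is strictly decreasing if it has no zero. Suppose that it has a first zero $z$. Then $\phi(x)=0$, and so $g(\Phi(x))=0$, for all $x\ge z$. At $x=z$ this contradicts (b). As $x$ increases to $z+r$, it gives
\[
0=g(\Phi(x))=\Big(\sum_{i:\,\kappa_i=r}\alpha_i+o(1)\Big)\phi(x-r)
\]
with $\phi(x-r)>0$, which contradicts (a).
\end{proof}

\section{$\U\setminus\{b\}$ is open}\label{sec:open}

For part 4 we need the local stability of $0$, uniformly for nearby speeds.

\begin{lemma}\label{lem:basin}
For each $c_0>b$ there is an $\eps>0$ such that every solution of \eqref{eq:wpe} with $|c-c_0|<\eps$ and $\|\phi\|_0<\eps$ exists for all $x\ge0$ and tends to $0$.
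\end{lemma}

\begin{proof}
By (F2), there is an $L>0$ such that all solutions of $c_0y'=-\alpha\cdot Y$ satisfy $\|y\|_L\le\frac14\|y\|_0$. Since $g(s)=O(|s|)$, Gronwall's inequality gives a constant $B$ such that, for $c$ near $c_0$ and $\|\phi\|_0$ small, $\phi$ exists on $[-r,L]$ and $|\phi|\le B\|\phi\|_0$ there.

Let $y$ be the solution of the linear equation with the same data as $\phi$. Then $w=\phi-y$ vanishes on $[-r,0]$ and satisfies
\[
w'=-\frac{\alpha\cdot W}{c_0}+E,\qquad E=\frac{\alpha\cdot\Phi}{c_0}-\frac{g(\Phi)}{c}.
\]
As $(c,\|\phi\|_0)\to(c_0,0)$ we have $\max_{[0,L]}|E|=o(\|\phi\|_0)$, and hence $\|w\|_L=o(\|\phi\|_0)$ by Gronwall's inequality. So $\|\phi\|_L\le\frac12\|\phi\|_0$ if $\eps$ is small. Iterating, we find $|\phi|\le2^{-n}B\|\phi\|_0$ on $[nL,(n+1)L]$.
\end{proof}

Now let $c_0\in\U\setminus\{b\}$, and take $\eps$ from the lemma. By Proposition \ref{prop:unique}, $\phi^{c_0}$ is a front, so $\|\phi^{c_0}\|_X<\eps$ for some $X$. By continuity, $\|\phi^c\|_X<\eps$ for all $c$ near $c_0$. The lemma, applied to $\phi^c(X+\cdot)$, shows that these $\phi^c$ are fronts. Thus $\U\setminus\{b\}$ is open.

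By parts 1 and 3, this open set contains $[c_m,\infty)$. Hence $c_f<c_m$, and Theorem \ref{thm:main} is proved.

\section{Examples}\label{sec:ex}

We now prove Proposition \ref{prop:false}. Take $N=2$ and $(\kappa_1,\kappa_2)=(1,2)$, so that $u_p'=g(u_p,u_{p-1},u_{p-2})$ on $\Z$. In both examples $s_2$ acts as a clock that switches between three equations, and at one speed $c_0$ the front reaches $0$ and stays there.

{\flushleft{\bf The speed $c_0$}}

Put $\delta=1/40$ and $\sigma(\tau)=1-\frac34e^\tau$. Fix a smooth $\zeta:\R\to[0,1]$ that equals $1$ for $\tau\le-\delta$ and vanishes exactly for $\tau\ge0$. On $[-\delta,0]$ let $y_c$ solve the linear problem
\begin{equation}\label{eq:ode}
y'=-\zeta(\tau)(1-y)-(1-\zeta(\tau))y,\qquad y(-\delta)=\sigma(2/c-\delta).
\end{equation}
By variation of constants, the solution of this differential equation that vanishes at $\tau=0$ takes values in $(0,e^\delta-1]$ on $[-\delta,0)$. The number $\sigma(2/c-\delta)$ is negative at $c=5$, and exceeds $0.06>e^\delta-1$ at $c=8$. So this solution is $y_{c_0}$ for some $c_0\in(5,8)$. By linearity,
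\begin{equation}\label{eq:diff}
y_c-y_{c_0}=\big(e^{2/c_0}-e^{2/c}\big)\,\hat y,
\end{equation}
where $\hat y$ is a positive function independent of $c$.

{\flushleft{\bf The feedback function}}

Put $\tau_1=1.2/c_0$ and $\tau_2=1.4/c_0$. Since $\tau_2<0.28<\log\frac43$, we have $\sigma(\tau_2)>0$. Fix a smooth $\theta:\R\to[0,1]$ that equals $0$ for $\tau\le\tau_1$ and $1$ for $\tau\ge\tau_2$. In each example we shall choose
\begin{itemize}
\item a smooth $m:\R\to(0,\infty)$ with $m(\tau)=1$ for $\tau\le0$;
\item a function $G\in C^1(\R^2)$ with $G(0,0)=0$, with $G>0$ for $0<s_0\le s_1$, and with $\nabla G(0,0)$ a positive multiple of $(-1,2)$.
\end{itemize}
For $s_2<1$ let $\tau=\sigma^{-1}(s_2)$ and set
\[
g(s)=\zeta(\tau)(1-s_0)+\big(1-\zeta(\tau)-\theta(\tau)\big)m(\tau)s_0+\theta(\tau)G(s_0,s_1).
\]
For $s_2\ge1$ set $g(s)=1-s_0$.

Then $g=1-s_0$ for $s_2\ge\sigma(-\delta)$ and $g=G$ for $s_2\le\sigma(\tau_2)$. So $g$ is $C^1$, vanishes at ${\bf 0}$ and ${\bf 1}$, and satisfies (G1.2) and (G2). On $K$, and at ${\bf a}$ for $0<a<1$, it is a convex combination of positive numbers. The upper bound in (G1.3) holds with $\beta=(-1,\Lambda+1,\Lambda+1)$, where $\Lambda$ is a Lipschitz constant for $g$ on the unit cube. Thus (G1) holds.

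{\flushleft{\bf The profiles}}

The function $\sigma((x+2)/c)$ solves \eqref{eq:wpe} for $x\le-c\delta$. By Proposition \ref{prop:unique}, we may translate $\phi^c$ to agree with it there. Along $\phi^c$ the clock then reads
\begin{equation}\label{eq:clock}
\tau=\sigma^{-1}(\phi^c(x-2))=x/c\qquad\mbox{for }x\le2-c\delta .
\end{equation}
For $c\le40$ this range includes $x\le1$, and $\phi^c(c\tau)=y_c(\tau)$ on $[-\delta,0]$. By \eqref{eq:diff}, $\phi^c>0$ on $(-\infty,0]$ when $c_0<c\le40$.

At $c=c_0$, the profile is positive and decreasing for $x<0$ and vanishes at $0$. Its extension by zero solves \eqref{eq:wpe}. Indeed, for $x\ge0$ we have $s_0=0$ and $s_2\le\sigma(0)$, so the first two terms of $g$ vanish. The third vanishes on $[0,1]$ because $\tau\le\tau_1$, and on $[1,\infty)$ because $s_0=s_1=0$. So \emph{$\phi^{c_0}$ is a front that vanishes on $[0,\infty)$}, and in particular $c_0\notin\M$.

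\subsection{Example A: $c_m\notin\M$}

Take $m\equiv1$ and $G=2s_1-s_0$. We show that $(c_0,\infty)\subset\M$, so that $c_m=c_0$.

On $K$ we have $g\le\zeta+2s_1-s_0$. Also $\zeta<4s_2$ there, because $\zeta=0$ for $s_2\le\frac14$. So we may take $\beta=(-1,2,4)$. Setting $\lambda=1$ in \eqref{eq:cdef} gives $c(\beta)\le-1+2e+4e^2<40$, and hence $[40,\infty)\subset\M$.

Let $c_0<c\le40$ and $\phi=\phi^c$. By \eqref{eq:clock}, $c\phi'=-\phi$ on $[0,1]$, so $\phi'+\phi>0$ there. Suppose that $\phi'+\phi$ has a first zero $x_0$ in $(1,\infty)$. Then $e^x\phi(x)$ increases on $[0,x_0]$, so $\phi$ is positive, and therefore decreasing, on $(-\infty,x_0]$. Thus $\zeta=0$ at $x_0$, and
\[
c\phi(x_0)=g(\Phi(x_0))\le2\phi(x_0-1)-\phi(x_0)\le(2e-1)\phi(x_0).
\]
This contradicts $c>5$. So $\phi$ is positive, and $c\in\M$ by Lemma \ref{lem:decrease} and Proposition \ref{prop:lower}.

\subsection{Example B: $b$ is isolated in $\U$}

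We arrange that $b=c_0$, and that $\phi^c$ is eventually periodic and nonconstant for $c$ slightly above $c_0$. (Eventually periodic profiles also appear in \cite{PR} and in \cite[Section 6]{HK}.)

Put $\nu=\pi c_0/3$ and $\tau_0=0.1/c_0$. Since $\nu\tau_2<\pi/2$, we can choose $m$ with $m(\tau)=\nu\tan\nu\tau$ on $[\tau_0,\tau_2]$. Let $c$ be near $c_0$, so that \eqref{eq:clock} holds for $x\le c\tau_2$. On $[0,\tau_1]$ the function $y(\tau)=\phi^c(c\tau)$ solves $y'=-my$. Together with \eqref{eq:diff}, this gives
\[
\phi^c(x)=w_c(x):=A(c)\cos(\nu x/c)\quad\mbox{on }[c\tau_0,c\tau_1],\qquad A(c)=a\big(e^{2/c_0}-e^{2/c}\big),
\]
where $a>0$ depends on neither $c$ nor $G$. This interval has length greater than $1$, and $A(c_0)=0<A'(c_0)$.

To choose $G$, put
\[
\ell_c(s_0,s_1)=\frac{s_1-s_0\cos(\nu/c)}{\sin(\nu/c)}.
\]
At the point $(s_0,s_1)=(w_c(x),w_c(x-1))$ we have $\ell_c=A(c)\sin(\nu x/c)$. Hence at this point $\nu\ell_c=-cw_c'(x)$ and, if $c>c_0$,
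\begin{equation}\label{eq:ellipse}
A(c)=\big(s_0^2+\ell_c(s_0,s_1)^2\big)^{1/2}.
\end{equation}
In polar coordinates $(R,\vartheta)$ for $(s_0,s_1)$, equation \eqref{eq:ellipse} has the form $A(c)=R\,n(\vartheta,c)$ with $n$ smooth. By the Implicit Function Theorem, for small $R$ it has a unique solution $c=C$ near $c_0$, which is smooth in $(R,\vartheta)$ and equals $c_0$ at $R=0$. As a function of $(s_0,s_1)$, $C$ is therefore continuous, and smooth with bounded gradient away from the origin. Cutting off $C-c_0$ outside a small disc, we may assume that $C$ is defined on $\R^2$, with values near $c_0$. Set
\[
G(s_0,s_1)=\nu\,\ell_{C(s_0,s_1)}(s_0,s_1).
\]
The term of $\nabla G$ that contains $\nabla C$ is $O(R)$. So $G$ is $C^1$, with $\nabla G(0,0)=\frac{\nu}{\sqrt3}(-1,2)$. Since $\nu/C$ is near $\pi/3$, we also have $G>0$ for $0<s_0\le s_1$.

Let $c$ be slightly larger than $c_0$, so that $G(w_c(x),w_c(x-1))=-cw_c'(x)$ for all $x$ and $A(c)<\sigma(\tau_2)$. We check that continuing $\phi^c$ by $w_c$ beyond $c\tau_1$ gives a solution. On $[c\tau_1,c\tau_2]$, both $m(\tau)s_0$ and $G(s_0,s_1)$ equal $-cw_c'(x)$, and hence so does $g$. The continued function decreases up to $c\tau_0$ and is bounded by $A(c)$ afterwards. So for $x\ge c\tau_2$ we have $s_2\le\sigma(\tau_2)$, and again $g=G=-cw_c'(x)$. By (F1), $\phi^c=w_c$ on $[c\tau_0,\infty)$, and $c\notin\U$.

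It remains to show that $b=c_0$. With $d=\sqrt3\,c/\nu$, the characteristic equation is
\[
d\lambda-1+2e^{-\lambda}=0 .
\]
At $c=c_0$ we have $d=3\sqrt3/\pi$, and $i\pi/3$ is a root. Let $c>c_0$, and suppose that $x+iy$ is a root with $x\ge0$. If $y\ne0$, the imaginary part of the equation gives
\[
\frac{\sin y}{y}\ge\frac d2>\frac{\sin(\pi/3)}{\pi/3}.
\]
So $|y|<\pi/3$ in every case. Since $d>1$, the real part then gives
\[
1=dx+2e^{-x}\cos y>dx+e^{-x}\ge1,
\]
a contradiction. Hence $b=c_0$, which is an isolated point of $\U$. This completes the proof of Proposition \ref{prop:false}.

In this example a nonincreasing front exists at the speed $b<c(\alpha)$. So part 3 of the statement in \cite{HK} cannot be repaired by admitting all nonincreasing fronts into the definition of $\M$: the inclusion $\M\subset[c(\alpha),\infty)$ would then fail.

\begin{thebibliography}{9}

\bibitem{GL} I. Gy\H{o}ri and G. Ladas, \emph{Oscillation Theory of Delay Differential Equations with Applications}, Clarendon Press, Oxford, 1991.

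\bibitem{HVL} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations}, Springer, New York, 1993.

\bibitem{HK} A. Hoffman and B. Kennedy, Existence and uniqueness of traveling waves in a class of unidirectional lattice differential equations, arXiv:0809.2059; \emph{Discrete Contin. Dyn. Syst.} {\bf 30} (2011), 137--167.

\bibitem{HL} C.-H. Hsu and S.-S. Lin, Existence and multiplicity of traveling waves in a lattice dynamical system, \emph{J. Differential Equations} {\bf 164} (2000), 431--450.

\bibitem{LSS} G. Ladas, Y. G. Sficas and I. P. Stavroulakis, Necessary and sufficient conditions for oscillations, \emph{Amer. Math. Monthly} {\bf 90} (1983), 637--640.

\bibitem{MP} J. Mallet-Paret, The Fredholm alternative for functional differential equations of mixed type, \emph{J. Dynam. Differential Equations} {\bf 11} (1999), 1--47.

\bibitem{PR} L. A. Peletier and J. A. Rodr\'iguez, Fronts on a lattice, \emph{Differential Integral Equations} {\bf 17} (2004), 1013--1042.

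\bibitem{W} H. F. Weinberger, Long-time behavior of a class of biological models, \emph{SIAM J. Math. Anal.} {\bf 13} (1982), 353--396.

\end{thebibliography}

\end{document}
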